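\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ld}{\ell_2^{\downarrow}}
\newcommand{\lp}{\ell_2^{+}}
\newcommand{\dist}{\mathrm d}
\newcommand{\bm}{\mathbf m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\MCLD}{\mathrm{MCLD}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dust}{\operatorname{dust}}

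\title{A sharp Feller property of the multiplicative coalescent with linear deletion, and the scaling limit of mean field forest fires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'ath proved that the multiplicative coalescent with linear deletion (MCLD) is a Feller process. We show that its whole trajectory is a locally $\frac12$-H\"older function of the initial state and the deletion rate, and that the exponent $\frac12$ is optimal. The estimate survives when deleted mass returns to the system. We use it to prove R\'ath's conjecture that the large components of the mean field forest fire model with lightning rate $\lambda n^{-1/3}$ evolve as an MCLD. In the self-organized critical regime we identify the limit, both for forest fires and for frozen percolation. It is a stationary MCLD whose marginal is, up to scaling, the standard multiplicative coalescent observed at a Gaussian time.
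\end{abstract}

\section{Introduction}

Let $\ld$ be the space of non-increasing, non-negative, square-summable sequences, with the metric $\dist(x,y)=\|x-y\|_2$. We regard the entries as weights of blocks. For $\lambda\ge0$, the \emph{multiplicative coalescent with linear deletion} $\MCLD(\lambda)$ is the Markov process on $\ld$ in which blocks of weights $x_i,x_j$ merge at rate $x_ix_j$ and a block of weight $x_i$ disappears at rate $\lambda x_i$. We write $(\bm^{x,\lambda}_s)_{s\ge0}$ for the process started from $x$. The case $\lambda=0$ is Aldous' multiplicative coalescent \cite{A}.

R\'ath \cite{R} constructed this process, showed that its paths are c\`adl\`ag, and proved the Feller property \cite[Theorem 1.2]{R}: for fixed $s$ and $\lambda$, the law of $\bm_s^{x,\lambda}$ is a weakly continuous function of $x$. Our first theorem gives the modulus of continuity, for the whole path and jointly in $x$ and $\lambda$. For a set $\cK$ of sequences put
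\[
\dust(\cK)=\lim_{N\to\infty}\ \sup_{x\in\cK}\ \sum_{i>N}x_i^2 .
\]

\begin{theorem}[Sharp Feller property]\label{thm:feller}
The processes $\bm^{x,\lambda}$ can be realized on one probability space so that the following holds. Let $T,\Lambda>0$ and let $\cK\subseteq\ld$ be bounded, with $T\dust(\cK)<1$. There is $C<\infty$ such that for all $x,y\in\cK$ and $\lambda,\mu\in[0,\Lambda]$,
\begin{equation}\label{eq:main}
\E\sup_{s\le T}\dist\big(\bm^{x,\lambda}_s,\bm^{y,\mu}_s\big)^2\le C\big(\dist(x,y)+|\lambda-\mu|\big).
\end{equation}
\end{theorem}

The hypothesis holds for every ball of radius less than $T^{-1/2}$. It also holds for every compact set, so R\'ath's theorem follows. Neither the exponent nor the threshold $1$ can be improved.

\begin{proposition}\label{prop:sharp}
Fix $T>0$ and $\lambda\ge0$.
\begin{enumerate}[(i)]
\item For every non-empty open $O\subseteq\ld$ there is $c>0$ with the following property. For all small $\delta>0$ there are $x,y\in O$ with $\dist(x,y)\le\delta$ such that, under every coupling,
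$\P\big(\dist(\bm_T^{x,\lambda},\bm_T^{y,\lambda})\ge c\sqrt\delta\big)\ge\frac12$.
\item There is a bounded $\cK$ with $T\dust(\cK)=1$ on which the left side of \eqref{eq:main} is unbounded.
\end{enumerate}
\end{proposition}

\subsection{Motivation, related results}

The MCLD was introduced to describe the following models of self-organized criticality \cite{R09,RT}.

\begin{definition}
Fix $\lambda>0$ and a graph on $n$ vertices. Each edge appears at rate $1/n$. Each vertex is struck by lightning at rate $\lambda n^{-1/3}$, and then its component \emph{burns}. In the \emph{forest fire model} the burnt vertices become singletons. In \emph{frozen percolation} they are removed. In either model, $X^{(n)}(t)\in\ld$ denotes the ordered component sizes at time $t$, divided by $n^{2/3}$.
\end{definition}

Rescaled frozen percolation is itself an MCLD, whereas the forest fire model is not. In the last remark of \cite[Section 1.1]{R}, R\'ath conjectured that the large components of the forest fire model nevertheless have an $\MCLD(\lambda)$ as their scaling limit. We first prove this for any convergent initial condition. Convergence of processes refers to the Skorokhod space $D([0,\infty),\ld)$.

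\begin{theorem}\label{thm:fire}
In either model, suppose that $X^{(n)}(0)$ converges in law in $\ld$. Then $(X^{(n)}(n^{-1/3}s))_{s\ge0}$ converges in law to the $\MCLD(\lambda)$ started from the limit law.
\end{theorem}

The harder case is the empty initial graph, where the system has to find the critical window by itself and then stay there for order $n^{1/3}$ units of rescaled time. Let $(\cM(u))_{u\in\R}$ be the standard multiplicative coalescent \cite{A}. For $\varphi>0$ let $\Pi_{\lambda,\varphi}$ be the law of
\[
\varphi^{1/3}\cM(W),\qquad W\sim\mathcal N\Big(-\frac{\lambda}{\varphi^{1/3}},\ \frac{\varphi^{1/3}}{2\lambda}\Big)\ \text{ independent of }\cM,
\]
where the second parameter is the variance. For $t\ge1$ let $\varphi(t)$ be the limiting rate at which mass burns at time $t$. It is given by \eqref{eq:theta} below, and equals $t^{-2}$ for frozen percolation.

\begin{theorem}\label{thm:soc}
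Start either model from the empty graph. Let $t_n\to t<\infty$ and $\bm^{(n)}_s=X^{(n)}(t_n+n^{-1/3}s)$, $s\ge0$.
\begin{enumerate}[(i)]
\item The processes $\bm^{(n)}$ are tight, and every subsequential limit is an $\MCLD(\lambda)$.
\item If
\begin{equation}\label{eq:range}
n^{1/3}(t_n-1)-\tfrac\lambda3\log n\to\infty,
\end{equation}
in particular if $t>1$, then $\bm^{(n)}$ converges in law to the stationary $\MCLD(\lambda)$ with marginal $\Pi_{\lambda,\varphi(t)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:window}
In frozen percolation started from the empty graph, let $\rho_n(t)$ be $t$ times the fraction of vertices alive at time $t$. If $t_n\to t<\infty$ and \eqref{eq:range} holds, then the finite-dimensional distributions of
$\big(n^{1/3}(\rho_n(t_n+n^{-1/3}s)-1)\big)_{s\in\R}$
converge to those of a stationary process with marginal $\mathcal N(-\lambda t,\frac1{2\lambda})$.
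\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item Martin and R\'ath \cite[Proposition 6.10]{MR} obtained the MCLD limit of frozen percolation started from a critical Erd\H os--R\'enyi graph. A stationary limit for frozen percolation started from the empty graph was announced, without proof, in \cite{MR,R}.
\item R\'ath, Sz\H oke and Yeo \cite{RSY} proved that $\rho_n$ has Ornstein--Uhlenbeck fluctuations for lightning rates $(\log n)^{4/3}n^{-1/3}\ll\lambda_n\ll1$. They state the existence of a stationary limit at rate $\lambda n^{-1/3}$ as a conjecture \cite[Remark 2.29]{RSY}. Corollary \ref{cor:window} proves it in the finite-dimensional sense, over their whole range of times. We centre at $1$, where they centre at a deterministic curve.
\item When the left side of \eqref{eq:range} stays bounded, Theorem \ref{thm:soc}(i) applies, but we do not identify the marginals of the limits.
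\end{enumerate}
\end{remark}

Theorem \ref{thm:feller}, Proposition \ref{prop:sharp} and Theorem \ref{thm:fire} are proved in Section \ref{sec:feller}. Section \ref{sec:stat} shows that an MCLD started from $\cM(u)$ converges to equilibrium. Sections \ref{sec:age} and \ref{sec:soc} show that the finite models are close to scaled mixtures of the laws of $\cM(u)$, with $u$ tight.

\section{Notation and basic results}

Let $\lp$ be the set of non-negative square-summable sequences, ordered coordinatewise. For $w\in\lp$ and an equivalence relation $\sim$ on a subset of $\N$, let $\ord(w,\sim)$ be the non-increasing sequence of the $w$-weights of the classes. The next lemma extends the comparison in \cite[Lemma 17]{A} to partitions that are not nested.

\begin{lemma}\label{lem:HW}
If $\ord(w,\sim)$ and $\ord(w',\sim')$ belong to $\ld$, then
\[
\dist\big(\ord(w,\sim),\ord(w',\sim')\big)^2\le\sum_{i,j}\big|w_iw_j\one[i\sim j]-w'_iw'_j\one[i\sim' j]\big|.
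\]
\end{lemma}

\begin{proof}
The matrix $(\sqrt{w_iw_j}\,\one[i\sim j])_{i,j}$ is a direct sum of matrices of rank at most one, and its singular values are the weights of the classes. By the Hoffman--Wielandt--Mirsky inequality, the $\ell_2$ distance between the ordered singular values of two Hilbert--Schmidt operators is at most their Hilbert--Schmidt distance. Now use $(\sqrt p-\sqrt q)^2\le|p-q|$.
\end{proof}

The next lemma is \cite[Proposition 4]{A}, after multiplying all weights by $\varphi^{-1/3}$.

\begin{lemma}\label{lem:aldous}
Let $x^{(n)}\in\ld$ have finite support, let $\sigma_k=\sum_i(x^{(n)}_i)^k$, and let $q_n>0$. If $\sigma_3/\sigma_2^3\to1/\varphi$, $q_n-1/\sigma_2\to u$ and $x_1^{(n)}/\sigma_2\to0$, then $\bm_{q_n}^{x^{(n)},0}$ converges in law in $\ld$ to $\varphi^{1/3}\cM(\varphi^{2/3}u)$.
\end{lemma}

In particular, the law of $\cM(u)$ is continuous in $u$.

For a graph $G$ on a subset of $[n]$, let $\cC(v)$ be the component of $v$. Let $X=X(G)$ be the ordered component sizes divided by $n^{2/3}$, and let $S_k=\sum_iX_i^k$.

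\begin{lemma}\label{lem:perc}
Suppose that $G$ has independent edges, and let $\chi_v=\E|\cC(v)|$. With universal constants $C_k$ and $C$,
\begin{enumerate}[(i)]
\item $\E|\cC(v)|^k\le C_k(\max_w\chi_w)^{2k-1}$ and $\sum_v\E|\cC(v)|^2\le\sum_v\chi_v^3$;
\item $\operatorname{Var}S_k\le\E S_{2k}$;
\item $\E|\cC(v)|^2\le C\,\E(|\cC(v)|\wedge M)^2$ whenever $M\ge4\,\E\max_w|\cC(w)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) consists of the tree-graph inequalities \cite{AN}. Given $\cC(v)$, the rest of $G$ is distributed as an induced subgraph of a fresh copy of $G$. Hence $\E\sum_{i\ne j}X_i^kX_j^k\le(\E S_k)^2$, which is (ii).

Let $M_0$ be the least integer with $\P(\max_w|\cC(w)|\ge M_0)\le1/e$. Hutchcroft's universal tightness theorem \cite[Theorem 2.2]{H} gives
$\P(|\cC(v)|\ge\alpha M_0)\le Ce^{-c\alpha}\,\P(|\cC(v)|\ge M_0)$ for $\alpha\ge1$, with universal $c,C>0$. Since $M_0\le M$ by Markov's inequality, (iii) follows.
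\end{proof}

Now start one of the two models from the empty graph. In the forest fire model, the \emph{age} of a vertex at time $t$ is the time since it last burnt, or $t$ if it has never burnt. In frozen percolation, living vertices have age $t$ and removed vertices have age $0$. For a probability measure $\pi$ on a bounded interval of ages, consider a continuous $\theta\ge0$ and a number $\varphi$ satisfying
\begin{equation}\label{eq:theta}
\theta(y)=\int(y\wedge y')\,\theta(y')\,\pi(dy'),\qquad\int\theta\,d\pi=1,\qquad\varphi=\Big(\int\theta^3d\pi\Big)^{-1}.
\end{equation}

\begin{lemma}\label{lem:hydro}
For fixed $t\ge1$, the empirical measure of the $n$ ages at time $t$ converges weakly in probability to a deterministic measure $\pi_t$. For $\pi=\pi_t$, the system \eqref{eq:theta} has a unique solution $(\theta_t,\varphi(t))$.
\end{lemma}

For forest fires this is due to Crane, R\'ath and Yeo \cite[Sections 1 and 2]{CRY}, who also identify $\varphi(t)$ with the burning rate. For frozen percolation, the living fraction tends to $1/t$ by \cite[Theorem 1.2 and Claim 1]{R09}. Thus $\pi_t=t^{-1}\delta_t+(1-t^{-1})\delta_0$, $\theta_t(y)=y\wedge t$ and $\varphi(t)=t^{-2}$.

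\section{Graphical construction of MCLD($\lambda$)}

We use the construction of \cite[Section 3]{R}, but couple different parameters by thinning, so that shared events occur at the same time. Poissonian couplings have been used to prove continuity results for other coalescents, for instance in \cite{F,Ro}.

Attach independent unit Poisson processes on $\R_+^2$ to all pairs $\{i,j\}$ and all vertices $i$ of $\N$. Their points are called \emph{edge marks} and \emph{lightnings} respectively, and \emph{marks} collectively. The first coordinate of a mark is its time. For $x\in\lp$, let $\omega(x,\lambda)$ consist of the marks whose second coordinate is at most $x_ix_j$, respectively $\lambda x_i$.

Fix $T$ and ignore the marks after time $T$. The edge marks of $\omega(x,\lambda)$ form a multigraph whose components have square-summable weights \cite[Proposition 5]{A}. Each component therefore carries finitely many lightnings, and the following makes sense for every subset $\omega\subseteq\omega(x,\lambda)$.

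Process the lightnings of $\omega$ in each component chronologically. A lightning at time $s$ on an unburnt vertex burns every vertex that is joined to it through unburnt vertices by edge marks of $\omega$ with times at most $s$. Let $\beta_i\in[0,T]\cup\{\infty\}$ be the time at which $i$ burns. Write $i\sim_sj$ if $i$ and $j$ are joined by a possibly trivial path of edge marks of $\omega$ with times at most $s$, all of whose vertices have $\beta>s$. Put
\[
\bm_s(w,\omega)=\ord(w,\sim_s),\qquad \bm_s^{x,\lambda}=\bm_s(x,\omega(x,\lambda)).
\]
Only the first mark on each pair and on each vertex matters. Hence $\bm^{x,\lambda}$ has the law of the process constructed in \cite{R}.

\section{Sharp Feller property of MCLD($\lambda$)}\label{sec:feller}

Adding a mark can either enlarge or shrink later blocks. We will bound the effect of a perturbation by the increment of a subgraph count, which is monotone.

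\subsection{Bounding the effect of a perturbation}

The next definition develops the idea behind the ``bad components'' of \cite[Section 4.1]{R}. Paths consist of edge marks, are self-avoiding, and may be trivial.

\begin{definition}
A \emph{witness} for the ordered pair $(i,j)$ is one of the following.
\begin{enumerate}[(a)]
\item A path $P$ from $i$ to $j$.
\item A path $P$ from $i$ to $j$, a path $Q$ that starts on $P$ and is otherwise disjoint from it, and one further mark at the last vertex of $Q$. The further mark is either a lightning or an edge mark leading to a vertex of $P\cup Q$.
\end{enumerate}
Let $\Sigma(x,\lambda)=\sum_{i,j}x_ix_j\,\#\{\text{witnesses for $(i,j)$ in }\omega(x,\lambda)\}$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $\cK\subseteq\lp$ be bounded, with $T\dust(\cK)<1$, and let $\Lambda<\infty$. There are $\eta,C>0$ such that $\E\Sigma(x,\lambda)\le C$ on $\cK\times[0,\Lambda]$, and
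\[
\E[\Sigma(z,\mu)-\Sigma(x,\lambda)]\le C\delta
\]
whenever $x\in\cK$, $z\ge x$, $\lambda\le\mu\le\Lambda$ and $\delta:=\|z-x\|_2+\mu-\lambda\le\eta$.
\end{lemma}

\begin{proof}
List the $k$ vertices of a witness first along $P$ and then along $Q$. Given the list, there are at most $2k^3$ choices for the type, the length of $P$, the starting point of $Q$ and the position of the further mark.

By the Mecke formula, each choice contributes to $\E\Sigma(z,\mu)$ a monomial in the weights of the $k$ vertices, multiplied by $T^{k-1}$, $T^k$ or $\mu T^k$. Including the factor $z_iz_j$, every vertex has exponent at least $2$, and the exponents add up to at most $2k+2$. So $\E\Sigma$ is a power series with non-negative coefficients, and for all $z$ and $\mu$,
\[
\E\Sigma(z,\mu)\le(1+\mu)(1+T^{-1})(1+\|z\|_2)^2\sum_{k\ge1}2k^3\sum_{v_1,\dots,v_k\text{ distinct}}\ \prod_{l=1}^kTz_{v_l}^2 .
\]
Suppose that $T\sum_{i>N}z_i^2\le\gamma<1$. At most $N$ of the $v_l$ lie in $[N]$, so the inner sum is at most $\sum_{l\le N\wedge k}\binom kl(T\|z\|_2^2)^l\gamma^{k-l}$. This decays exponentially in $k$. Hence, for some $\eta\in(0,1]$, the function $\E\Sigma$ is bounded on the pairs $(z,\mu)$ with $z$ within distance $\eta$ of $\cK$ and $\mu\le\Lambda+1$.

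The function $\psi(r)=\E\Sigma(x+r(z-x),\lambda+r(\mu-\lambda))$ is non-negative and convex for $r\ge0$. Therefore $\psi(1)-\psi(0)\le(\delta/\eta)\,\psi(\eta/\delta)\le C\delta$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $x\le z$ in $\lp$ and $\lambda\le\mu$. Put $\omega^-=\omega(x,\lambda)$ and $\omega^+=\omega(z,\mu)$. Almost surely, for all weights $w,w'$ between $x$ and $z$ and all sets $\omega,\omega'$ between $\omega^-$ and $\omega^+$,
\[
\sup_{s\le T}\dist\big(\bm_s(w,\omega),\bm_s(w',\omega')\big)^2\le\Sigma(z,\mu)-\Sigma(x,\lambda).
\]
\end{lemma}

\begin{proof}
Call the marks of $\omega^+\setminus\omega^-$ \emph{defects}, and use primes for the objects built from $\omega'$. We claim that if $i\sim_sj$ but $i\not\sim'_sj$, then some witness for $(i,j)$ in $\omega^+$ contains a defect.

Take a path $P$ realizing $i\sim_sj$. We may assume that it has no defect. Then one of its vertices has $\beta'\le s<\beta$. Let $J$ be the component of $\omega^-$ containing $P$. Among the $v\in J$ with $\beta_v\ne\beta'_v$, choose one minimizing $r=\beta_v\wedge\beta'_v$. The minimum exists because only finitely many burning times are possible in $J$. Suppose that $\beta_v=r<\beta_v'$; the other case is symmetric.

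In $\omega$, the vertex $v$ burns along a path $R$ that runs from $v$ to a lightning at time $r$, and all vertices of $R$ have $\beta=r$. Suppose that neither $R$ nor this lightning contained a defect. Then $R$ would lie in $J$, and by minimality all its vertices would have $\beta'\ge r$. The same lightning would then burn $v$ in $\omega'$, a contradiction.

So let $e$ be the first defect along $R$, counting the lightning last. It issues from a vertex $v'\in J$. Take a path $Q_0$ in $\omega^-$ from $P$ to $v'$ that meets $P$ only in its first vertex. Continue from $v'$ along $R$, starting with $e$. Stop at the lightning, or at the first edge mark that leads back to $P\cup Q_0$. Together with $P$, this is a witness of type (b) containing $e$. The claim is proved.

In $\Sigma(z,\mu)-\Sigma(x,\lambda)$, a witness for $(i,j)$ contributes $z_iz_j$ if it has a defect, and $z_iz_j-x_ix_j$ otherwise. Consider the $(i,j)$ term in Lemma \ref{lem:HW}. If exactly one of the two relations holds, the term is at most $z_iz_j$, and the claim provides a witness with a defect. If both hold, the term is at most $z_iz_j-x_ix_j$, and there is a witness of type (a). Summing over $(i,j)$ completes the proof.
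\end{proof}

\subsection{Proofs of Theorem \ref{thm:feller}, Proposition \ref{prop:sharp} and Theorem \ref{thm:fire}}

\begin{proof}[Proof of Theorem \ref{thm:feller}]
The set $\{x\wedge y:x,y\in\cK\}$ satisfies the hypothesis of Lemma \ref{lem:count}. If $\dist(x,y)+|\lambda-\mu|\le\eta$, apply the two lemmas to $(x\wedge y,\lambda\wedge\mu)$ and $(x\vee y,\lambda\vee\mu)$. Otherwise it suffices to note that the supremum in \eqref{eq:main} is at most $\Sigma(x,\lambda)+\Sigma(y,\mu)$, which has bounded mean.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Take a finitely supported $x^0\in O$ and a small $a<1\wedge(4T)^{-1}$. Obtain $x$ from $x^0$ by adding $n$ blocks of weight $\sqrt{a/n}$, and $y$ by adding $n$ blocks of weight $(1+\delta)\sqrt{a/n}$, where $\delta\le1$. For large $n$ we have $x,y\in O$ and $\dist(x,y)\le\delta$.

For $x$, the new vertices span a subcritical Erd\H os--R\'enyi graph with $n(1-aT/2)+o_P(n)$ components, the largest having $O_P(\log n)$ vertices. There are only $O_P(\sqrt n)$ other marks. So $\bm_T^{x,\lambda}$ has $n(1-aT/2)+o_P(n)$ non-zero entries, each at least $\sqrt{a/n}$. Likewise $\bm_T^{y,\lambda}$ has $n(1-(1+\delta)^2aT/2)+o_P(n)$ non-zero entries. Under any coupling, the squared distance is thus at least $a^2T\delta/2$ with probability tending to one as $n\to\infty$.

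(ii) Let $x^{(n)}$ consist of $n$ blocks of weight $(nT)^{-1/2}$, and let $\cK=\{0,x^{(1)},x^{(2)},\dots\}$. Then $T\,\E\|\bm_T^{x^{(n)},\lambda}\|_2^2$ is the mean number of vertices $j$ with $1\sim_Tj$. This number converges in law to the size of a critical Poisson Galton--Watson tree. Its mean therefore diverges, by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fire}]
By Skorokhod representation we may assume that $x^{(n)}=X^{(n)}(0)$ is deterministic and tends to $x$. By Theorem \ref{thm:feller}, $\bm^{x^{(n)},\lambda}\to\bm^{x,\lambda}$ uniformly on $[0,T]$ in probability. This settles frozen percolation.

For forest fires, obtain $z^{(n)}$ from $x^{(n)}$ by giving weight $n^{-2/3}$ to the \emph{spare} indices $n+1,\dots,3n$. Then $\|z^{(n)}-x^{(n)}\|_2^2=2n^{-1/3}$. Initially all spares are inactive. Go through $\omega(z^{(n)},\lambda)$ chronologically, and discard each mark that involves a spare which is inactive at the time of the mark. Whenever weight $kn^{-2/3}$ burns, activate $k$ new spares. Until the spares run out, the blocks other than the inactive spares have exactly the transition rates of $X^{(n)}(n^{-1/3}s)$.

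The number of spares used is at most $n$ plus the number of spares burnt. Each burnt spare is incident to a mark whose vertices were active and unburnt at the time of the mark. Such vertices have total weight $n^{1/3}$, so these marks arrive at rate at most $n^{2/3}+\lambda n^{1/3}$. With high probability, the spares therefore last until time $T$.

The set $\omega$ of retained marks lies between $\omega(x^{(n)},\lambda)$ and $\omega(z^{(n)},\lambda)$. By Lemmas \ref{lem:count} and \ref{lem:witness},
\[
\E\sup_{s\le T}\dist\big(\bm_s(z^{(n)},\omega),\bm_s^{x^{(n)},\lambda}\big)^2=O(n^{-1/6}).
\]
By Lemma \ref{lem:HW}, omitting the inactive spares changes the state by at most $\sqrt2\,n^{-1/6}$. So the forest fire process also converges uniformly on $[0,T]$ in probability.
\end{proof}

\section{The stationary MCLD($\lambda$)}\label{sec:stat}

From now on $\lambda>0$. Let $P_s$ be the semigroup of $\MCLD(\lambda)$.

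\begin{proposition}\label{prop:erg}
For $\varphi,K>0$ and every bounded continuous $f:\ld\to\R$,
\[
\lim_{s\to\infty}\ \sup_{|u|\le K}\big|\E\,P_sf(\varphi^{1/3}\cM(u))-\Pi_{\lambda,\varphi}f\big|=0 .
\]
In particular, by the Feller property, $\Pi_{\lambda,\varphi}$ is invariant.
\end{proposition}

Let $B$ be a standard Brownian motion and $h(y)=B(y)+uy-y^2/2$. By Picard iteration there is a unique continuous solution $\tau$ of
\begin{equation}\label{eq:tau}
\lambda\tau(y)=\sup_{0\le y'\le y}\Big(-h(y')-\int_0^{y'}\tau\Big).
\end{equation}
Put $H(y)=h(y)+\int_0^y\tau+\lambda\tau(y)$ and $V(y)=u+\tau(y)-y$. By Skorokhod's lemma, $H\ge0$, the function $\tau$ increases only when $H=0$, and
\[
dH=dB+V\,dy+\lambda\,d\tau,\qquad dV=d\tau-dy .
\]
Thus $(\sqrt\lambda\,V(\lambda\,\cdot),H(\lambda\,\cdot)/\sqrt\lambda)$ is the velocity and gap process of Banerjee, Burdzy and Duarte \cite{BBD}, with gravitational constant $g=\lambda^{3/2}$. By their Theorem 2.1, this strong Markov process converges in total variation to its stationary law, under which the velocity is $\mathcal N(-g,\frac12)$. So the stationary law of $V$ is $\mathcal N(-\lambda,\frac1{2\lambda})$. By their Theorem 2.2, $\limsup_{y\to\infty}V(y)=\infty$ almost surely. Hence $\tau(y)\to\infty$, and we can define
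\[
\Phi(s)=\inf\{y:\tau(y)>s\},\qquad W_s=u+s-\Phi(s).
\]

The last assertion of the next lemma is a form of \cite[Proposition 6.7]{MR}. We need the description of $\Phi$ through \eqref{eq:tau}, so we give a proof, using Sellke's threshold construction for epidemics \cite{S}.

\begin{lemma}\label{lem:sellke}
Let $\vartheta(s)=1+(u+s)n^{-1/3}$. Start frozen percolation from the Erd\H os--R\'enyi graph with edge probability $1-e^{-\vartheta(0)/n}$. Let $n^{2/3}\Phi_n(s)$ be the number of vertices burnt by time $n^{-1/3}s$. Then the finite-dimensional distributions of $\Phi_n$ converge to those of $\Phi$. This remains true if $u$, $\lambda$ and the times are replaced by convergent sequences. Moreover, the $\MCLD(\lambda)$ started from $\cM(u)$ has at time $s$ the law of $\cM(W_s)$, with $W$ independent of $\cM$.
\end{lemma}

\begin{proof}
Reveal the edges at a vertex only when it burns. If this happens at rescaled time $s$, each vertex not yet reached by fire is its neighbour independently with probability $1-e^{-\vartheta(s)/n}$. Given what has been revealed by time $s$, the surviving vertices carry an Erd\H os--R\'enyi graph with this same edge probability.

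By lack of memory, the burning times $\tau_1\le\tau_2\le\cdots$ can therefore be generated from the order statistics $E_1<\dots<E_n$ of $n$ independent $\mathrm{Exp}(1)$ variables. With $\tau_0=0$, the time $\tau_k$ is the least $s\ge\tau_{k-1}$ such that
\[
\lambda n^{-2/3}s+\frac1n\sum_{j<k}\vartheta(\tau_j)\ge E_k .
\]
Equivalently,
\[
\lambda\tau_k=\max_{l\le k}\Big(-h_{n,l}-n^{-2/3}\sum_{j<l}\tau_j\Big),\qquad
h_{n,l}=n^{2/3}\Big(\frac{l-1}n-E_l\Big)+\frac{u(l-1)}{n^{2/3}}.
\]
The spacings $E_l-E_{l-1}$ are independent exponentials of rates $n-l+1$. By Donsker's theorem and Skorokhod representation, we may assume that $h_{n,1+\lfloor yn^{2/3}\rfloor}\to h(y)$ locally uniformly. Comparing the last display with \eqref{eq:tau}, Gronwall's lemma gives $\tau_{1+\lfloor yn^{2/3}\rfloor}\to\tau(y)$ locally uniformly.

Fix $s$. At the stopping time when $\tau$ reaches $s$ we have $H=0$. Brownian motion with bounded drift started at $0$ immediately takes negative values, so almost surely $\tau$ immediately exceeds $s$. Hence $\Phi_n(s_n)\to\Phi(s)$ whenever $s_n\to s$. Convergent sequences in place of $u$ and $\lambda$ do not affect this argument.

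Finally, Lemma \ref{lem:aldous} applied to the surviving graph shows that $X^{(n)}(n^{-1/3}s)$ converges in law to $\cM(W_s)$. By Theorem \ref{thm:fire}, it also converges to the state at time $s$ of the MCLD started from $\cM(u)$.
\end{proof}

\begin{lemma}\label{lem:W}
As $L\to\infty$, the finite-dimensional distributions of $W_{L+\cdot}$ converge, uniformly in $|u|\le K$, to those of a stationary process $W^*$ with marginal $\mathcal N(-\lambda,\frac1{2\lambda})$.
\end{lemma}

\begin{proof}
The process $V$ decreases while $H>0$, so $H=0$ whenever $V$ first reaches a level above its starting point. A path of $(V,H)$ started from $(-K,0)$ therefore visits $(u,0)$ and afterwards $(K,0)$. It follows that the hitting times of $(K,0)$ from the points $(u,0)$, $|u|\le K$, form a tight family. By the strong Markov property, the total variation convergence of $(V,H)$ is uniform over these starting points.

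For $u+s-w\ge0$ we have
\[
\{W_s>w\}=\{\tau(u+s-w)>s\}=\{V(u+s-w)>w\}.
\]
Hence $\P(W_{L+s_j}>w_j\ \forall j)\to\P(V^*(s_j-w_j)>w_j\ \forall j)$ uniformly in $|u|\le K$, where $V^*$ is the two-sided stationary version of $V$. These limits describe the stationary process $W^*_s=s-\inf\{y:y+V^*(y)>s\}$, which has the same marginal as $V^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
For $\varphi=1$, combine the last two lemmas with the continuity of $w\mapsto\E f(\cM(w))$. The general case follows by scaling: if $\bm$ is an $\MCLD(\lambda\varphi^{-1/3})$, then $(\varphi^{1/3}\bm_{\varphi^{2/3}s})_{s\ge0}$ is an $\MCLD(\lambda)$.
\end{proof}

\section{Random graphs with given ages}\label{sec:age}

Fix $T\ge2$. From now on, constants $c,C>0$ depend only on $T$ and $\lambda$, and $n$ is large. For $a\in\R_+^n$ let $A=A(a)$ be the $n\times n$ matrix $A_{vw}=(a_v\wedge a_w)/n$. Following \cite{CRY}, let $G(a)$ be the graph on $[n]$ whose edges are present independently with probabilities $1-e^{-A_{vw}}$. Let $\rho(a)$ be the operator norm of $A$, and put
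\[
U(a)=n^{1/3}(\rho(a)-1).
\]
The function $\rho$ is continuous and non-decreasing. If $\max_va_v\le t$ and $0\le\delta\le t$, entrywise comparison gives
\begin{equation}\label{eq:shift}
\rho(a)\le t,\qquad \rho(a)-\delta\le\rho((a-\delta)_+)\le(1-\delta/t)\,\rho(a).
\end{equation}
Also, $nA$ is the Gram matrix of the functions $\one_{[0,a_v]}$ in $L^2(\R_+)$. So $\rho(a)$ is the norm of $\frac1n\sum_v\one_{[0,a_v]}\otimes\one_{[0,a_v]}$, and
\begin{equation}\label{eq:reset}
\text{resetting $k$ ages to $0$ lowers $\rho$ by at most $tk/n$.}
\end{equation}
In the rest of this section $a\in[0,T]^n$.

\subsection{Moment estimates}

\begin{lemma}\label{lem:sub}
Suppose that $U(a)=-L\le-1$. Let $r=(I-A)^{-1}\one$ and $\bar r=\frac1n\sum_vr_v$. Then
\begin{gather}
\frac{\rho(a)}{TL}\le n^{-1/3}\bar r\le\frac1L,\qquad\E S_2\le\frac1L,\qquad\E S_k\le CL^{3-2k}\quad(3\le k\le6),\label{eq:sub1}\\
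\E S_2=n^{-1/3}\bar r+O(L^{-4}),\qquad\E S_3=n^{-2}\sum_vr_v^3+O(L^{-6}).\label{eq:sub2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\rho=\rho(a)$, and let $f\ge0$ be a unit Perron vector of $A$. Then $\rho=f^{\mathsf T}Af\le\frac Tn(\sum_vf_v)^2$. The spectral theorem gives $\frac1n(\sum_vf_v)^2\le(1-\rho)\bar r\le1$, which proves the bounds on $\bar r$. Counting paths gives $\chi_v\le r_v$. Moreover,
\[
r_v=1+(Ar)_v\le1+T\bar r\le\chi_*:=(1+T)n^{1/3}/L .
\]
Now \eqref{eq:sub1} follows from Lemma \ref{lem:perc}(i).

Fix $v$, and let $\cC$ range over the components of $G(a)-v$. Given this graph, they are joined to $v$ independently with probabilities
$p_\cC=1-\exp(-\sum_{w\in\cC}A_{vw})\le T|\cC|/n$. For $j=1,2$,
\[
0\le\sum_wA_{vw}|\cC(w)|^j-\sum_\cC|\cC|^jp_\cC\le\frac Tn|\cC(v)|^{j+1}+\frac{T^2}{n^2}\sum_\cC|\cC|^{j+2}.
\]
By Lemma \ref{lem:perc}(i), the right side has mean $O(\chi_*^{2j+1}/n)=O(\chi_*^{2j-2}L^{-3})$.

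The case $j=1$ gives $\chi_v=1+(A\chi)_v+O(L^{-3})$. Since $(I-A)^{-1}$ has non-negative entries, $\chi_v=r_v(1+O(L^{-3}))$. This proves the first half of \eqref{eq:sub2}.

For $\psi_v=\E|\cC(v)|^2$, Jensen's inequality and the case $j=2$ give
\begin{align*}
\psi_v&=\E\Big(1+\sum_\cC|\cC|p_\cC\Big)^2+\E\sum_\cC|\cC|^2p_\cC(1-p_\cC)\\
&\ge r_v^2+(A\psi)_v-C\chi_*^2L^{-3}.
\end{align*}
Multiplying by $r_v$ and summing, we get $\sum_v\psi_v\ge\sum_vr_v^3-Cn\chi_*^3L^{-3}$. On the other hand, $\sum_v\psi_v\le\sum_vr_v^3$ by Lemma \ref{lem:perc}(i). Since $\E S_3=n^{-2}\sum_v\psi_v$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:super}
We have $\E(S_2+S_3)\le C(1+U(a)_+)^3$. If $U(a)\ge0$, then $\P(X_1\ge c)\ge c$.
\end{lemma}

\begin{proof}
We use a ghost field. Colour each vertex green with probability $1-e^{-\varepsilon}$, where $\varepsilon=n^{-2/3}$. Let $g_v$ be the probability that $\cC(v)$ contains a green vertex. Conditioning on the coloured graph $G(a)-v$ and using Jensen's inequality gives $1-g_v\ge\exp(-\varepsilon-(Ag)_v)$. Hence
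\[
g_v+\tfrac12g_v^2\le\varepsilon+(Ag)_v .
\]
Multiply by $g_v/n$ and sum over $v$. With $m=(\frac1n\sum_vg_v^3)^{1/3}$ we obtain $\frac12m^3\le\varepsilon m+(\rho(a)-1)_+m^2$. So $m\le2(1+U(a)_+)n^{-1/3}$, and
\[
\E\sum_iX_i\wedge X_i^2\le2\,\E\sum_iX_i(1-e^{-X_i})=2n^{-2/3}\sum_vg_v\le4(1+U(a)_+).
\]
In particular $4\,\E X_1\le M:=20(1+U(a)_+)$. By Lemma \ref{lem:perc}(iii),
\[
\E S_3\le C\,\E\sum_iX_i(X_i\wedge M)^2\le CM^2\,\E\sum_iX_i\wedge X_i^2 .
\]
Since $S_2\le S_3+\sum_iX_i\wedge X_i^2$, the first assertion follows.

For the second, we may by monotonicity lower the ages until $U(a)=-L$, where $L$ is a large constant. By Lemma \ref{lem:sub} and $\sum_vr_v^3\ge n\bar r^3$, the mean $\E S_3$ is then bounded away from zero. By Lemmas \ref{lem:sub} and \ref{lem:perc}(ii), $\E S_2$ and $\E S_3^2$ are bounded. Now take $c$ small in
$\E S_3\le c\,\E S_2+(\E S_3^2\cdot\P(X_1\ge c))^{1/2}$.
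\end{proof}

\subsection{The critical window}

We enter the critical window from a barely subcritical graph. This method goes back to \cite{AP,BBW}; see \cite{BBBSW} for general kernels. The version below requires no rate of convergence of the ages.

\begin{lemma}\label{lem:window}
Let $a=a^{(n)}\in[0,T]^n$ satisfy $|U(a)|\le K$. Every subsequence has a further subsequence along which
\begin{enumerate}[(i)]
\item the empirical measure of $a$ converges weakly to some $\pi$;
\item $X(G(a))$ converges in law to $\varphi^{1/3}\cM(u)$, where $(\theta,\varphi)$ is a solution of \eqref{eq:theta} for $\pi$, and $|u|\le C(K+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\log n$. Choose $\delta$ so that $b=(a-\delta)_+$ has $U(b)=-L$. By \eqref{eq:shift}, $\delta=O(Ln^{-1/3})$. Let $r$ and $\bar r$ be associated with $b$ as in Lemma \ref{lem:sub}. Call $v$ \emph{young} if $a_v\le\delta$.

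\emph{Step 1: the eigenfunction.} The functions
\[
\theta_n(y)=\frac1{\bar r}+\frac1n\sum_w(y\wedge b_w)\frac{r_w}{\bar r}
\]
are $1$-Lipschitz, and satisfy $\theta_n(0)\to0$ and $\theta_n(b_v)=r_v/\bar r$. Pass to a subsequence along which (i) holds and $\theta_n\to\theta$ uniformly on $[0,T]$. The empirical measure of $b$ also tends to $\pi$. So $\theta$ solves \eqref{eq:theta}, and $\frac1n\sum_v(r_v/\bar r)^3\to1/\varphi\ge1$.

\emph{Step 2: the position in the window.} Note that $b+\delta=a\vee\delta$. The unit Perron vector $f$ of $A(a\vee\delta)$ satisfies $f_v\le2\delta/\sqrt n$ at young vertices, by the eigenvalue equation. The entries of $A(a\vee\delta)-A(a)$ lie in $[0,\delta/n]$ and vanish unless one index is young. Testing against $f$ gives
\[
0\le\rho(b+\delta)-\rho(a)\le4\delta^2=o(n^{-1/3}).
\]
On the other hand, $A(b+1/\bar r)\,r=A(b)r+\one=r$, so $\rho(b+1/\bar r)=1$. Comparing the two shifts of $b$ by the last inequality in \eqref{eq:shift}, we find $|\delta-1/\bar r|\le C(K+1)n^{-1/3}$. Pass to a subsequence along which $n^{1/3}(\delta-1/\bar r)$ converges to some $u'$.

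\emph{Step 3: convergence.} Let $\sigma_k$ be the value of $S_k$ for $G(b)$. Lemmas \ref{lem:sub} and \ref{lem:perc}(ii) give
\[
\sigma_2=n^{-1/3}\bar r+O_P(L^{-5/2}),\quad\sigma_3=n^{-2}\sum_vr_v^3+O_P(L^{-9/2}),\quad\sigma_4=O_P(L^{-5}),
\]
and $n^{-1/3}\bar r$ is of order $1/L$. Hence, in probability,
\begin{equation}\label{eq:three}
\frac{\sigma_3}{\sigma_2^3}\to\frac1\varphi,\qquad n^{1/3}\delta-\frac1{\sigma_2}\to u',\qquad\frac{X_1(G(b))}{\sigma_2}\le\frac{\sigma_4^{1/4}}{\sigma_2}\to0 .
\end{equation}
The components of $G^+=G(b+\delta)$ arise from those of $G(b)$ by running the multiplicative coalescent for time $n^{1/3}\delta$. By Lemma \ref{lem:aldous}, $X(G^+)$ converges in law to $\varphi^{1/3}\cM(u)$, where $u=\varphi^{2/3}u'$.

Let $G^-$ be $G^+$ without the young vertices. These vertices are isolated in $G(b)$. Removing them changes $\sigma_2$ by at most $n^{-1/3}$ and $\sigma_3$ by at most $n^{-1}$, which does not affect \eqref{eq:three}. So $X(G^-)$ has the same limit law as $X(G^+)$, and the non-negative difference $S_2(G^+)-S_2(G^-)$ tends to zero in probability. We can couple the graphs so that $G^-\subseteq G(a)\subseteq G^+$, and then Lemma \ref{lem:HW} gives (ii).
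\end{proof}

\section{The self-organized critical regime}\label{sec:soc}

Start either model from the empty graph and run it up to time $T$. We use the rescaled time $s=n^{1/3}t$ alongside $t$. Let $a(s)$ be the vector of ages, still measured in the original time units, and let $U(s)=U(a(s))$. Let $\cF_s$ record which vertices have burnt at which times up to rescaled time $s$. The next lemma is a slight extension of \cite[Theorem 2.6]{CRY}.

\begin{lemma}\label{lem:cond}
Given $\cF_s$, the arrivals on the edges $\{v,w\}$ during the intervals $(t-a_v(s)\wedge a_w(s),\,t]$ form independent Poisson processes of rate $1/n$. In particular, the current graph is distributed as $G(a(s))$, with the removed vertices omitted in frozen percolation.
\end{lemma}

\begin{proof}
Condition on the lightnings. Only finitely many burning histories are then possible, and each one determines the intervals. An arrival in one of these intervals joins two vertices that, in this history, do not burn between the arrival and time $t$. By induction over the lightnings, adding or removing such arrivals changes no struck component. So the event that a given history occurs depends only on the arrivals outside its intervals.
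\end{proof}

The removed vertices are isolated in $G(a(s))$. Omitting them changes $X$ by at most $n^{-1/6}$ and only lowers $S_k$, so the limits and upper bounds of Section \ref{sec:age} apply to both models.

\subsection{Tightness of the window parameter}

\begin{lemma}\label{lem:upper}
For $s\le Tn^{1/3}$ and $R>0$ we have $\P(U(s)\ge R)\le Ce^{-cR}$. Consequently,
\begin{equation}\label{eq:moments}
\E\big(S_2(s)+S_3(s)\big)\le C .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $R\le s$, since $U(s)<s$. Let $\delta=Rn^{-1/3}$. Given $\cF_s$, the current edges that have been present since time $t-\delta$ form a copy of $G((a(s)-\delta)_+)$. On $\{U(s)\ge R\}$, this graph has $U\ge0$ by \eqref{eq:shift}. By Lemma \ref{lem:super}, it then has a component of weight at least $c$ with conditional probability at least $c$. So $c\,\P(U(s)\ge R)$ is at most the probability that some component of weight at least $c$ at rescaled time $s-R$ does not burn by rescaled time $s$.

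Tag all components of weight at least $c$ at rescaled time $s-R$. Count the components that contain a tagged set which has not yet burnt. The count never increases, and it drops from $k$ to $k-1$ at rate at least $c^2\binom k2+c\lambda k$. Its extinction time is dominated by a sum over $k\ge1$ of independent exponentials with these rates. This sum has an exponential moment, which proves the tail bound. Lemmas \ref{lem:cond} and \ref{lem:super} now give \eqref{eq:moments}.
\end{proof}

For the lower tail we use three facts about the dynamics in rescaled time, the first two coming from \eqref{eq:shift} and \eqref{eq:reset}:
\begin{itemize}
\item between fires, $U$ is Lipschitz and $dU/ds\ge\rho/t$;
\item the burning of a component of weight $x$ lowers $U$ by at most $tx$;
\item a component of weight $x$ burns at rate $\lambda x$.
\end{itemize}
Put $K_0=1+4\lambda T^2$ and $\zeta=\inf\{s:U(s)\ge-K_0\}$.

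\begin{lemma}\label{lem:arrival}
We have $\zeta\le n^{1/3}+\frac\lambda3\log n+O_P(1)$.
\end{lemma}

\begin{proof}
Let $Y=-U$, $s_*=n^{1/3}+n^{1/12}$ and $\zeta'=\zeta\wedge s_*$. Since $U$ has no upward jumps and $\rho\le t$, we have $Y(s)\ge K_0\vee(n^{1/3}-s)$ on $[0,\zeta']$.

Let $\Phi_n(s)$ be the total weight burnt by rescaled time $s$. In the filtration $(\cF_s)$ we have $d\Phi_n=\lambda\E[S_2\mid\cF_s]\,ds+dN$, where $N$ is a martingale with $d\langle N\rangle=\lambda\E[S_3\mid\cF_s]\,ds$. Before $\zeta$, \eqref{eq:sub1} gives $\E[S_2\mid\cF_s]\le1/Y$ and $\E[S_3\mid\cF_s]\le CY^{-3}$. In particular,
\begin{equation}\label{eq:Phi}
\E\int_0^{\zeta'}n^{-1/3}\Phi_n\,ds\le n^{-1/3}\int_0^{s_*}\frac{\lambda(s_*-s)}{K_0\vee(n^{1/3}-s)}\,ds\le C .
\end{equation}
Restricting $A$ to the vertices that have never burnt gives $\rho/t\ge1-n^{-1/3}\Phi_n$. Let $F$ be smooth, increasing and concave on $[K_0,\infty)$. Following $F(Y)$ from $Y(0)=n^{1/3}$ up to time $\zeta'$, we obtain
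\[
\int_0^{\zeta'}F'(Y)\Big(1-\frac{\lambda t}Y-n^{-1/3}\Phi_n\Big)ds\le F(n^{1/3})-F(K_0)+\int_0^{\zeta'}tF'(Y(s-))\,dN .
\]
First take $F(y)=-y^{-2}$. Since $\lambda t/Y\le\frac12$, taking expectations and using \eqref{eq:Phi} gives $\E\int_0^{\zeta'}Y^{-3}ds\le C$. Thus $\E\langle N\rangle_{\zeta'}\le C$.

Next take $F(y)=y+\lambda\log(y-\lambda)$. Then $F'(y)=y/(y-\lambda)\le2$ and $F'(Y)(1-\lambda t/Y)\ge1-(t-1)_+$. Moreover $\int_0^{s_*}(t-1)_+\,ds\to0$, and the stochastic integral is bounded in $L^2$. With \eqref{eq:Phi} this yields $\zeta'\le n^{1/3}+\frac\lambda3\log n+O_P(1)$. In particular, $\zeta'=\zeta$ with high probability.
\end{proof}

\begin{lemma}\label{lem:lower}
If $t_n\le T$ satisfies \eqref{eq:range}, then for every $R>0$,
\[
\limsup_{n\to\infty}\P\big(U(n^{1/3}t_n)\le-K_0-R\big)\le C/R .
\]
\end{lemma}

\begin{proof}
Let $s_1=n^{1/3}t_n$ and $\gamma=1/(4T)$. For $s\le s_1$ put
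\[
y(s)=(-U(s)-K_0)_+,\qquad D(s)=R+\gamma(s_1-s),\qquad\Xi(s)=1\wedge\frac{y(s)^2}{D(s)^2}.
\]
When $y\ge D$, the process $\Xi$ cannot increase. When $0<y<D$, we have $\rho\ge\frac12$ for large $n$, so $dy/ds\le-2\gamma$ between fires. Thus on $\{y<D\}$, between fires,
\[
\frac{d\Xi}{ds}\le-\frac{4\gamma y}{D^2}+\frac{2\gamma y^2}{D^3}\le-\frac{2\gamma y}{D^2}.
\]
Fires increase $\Xi$ at mean rate at most $\lambda(2TyS_2+T^2S_3)/D^2$. If $y>0$, then \eqref{eq:sub1} gives $\lambda T\,\E[S_2\mid\cF_s]\le\lambda T/K_0\le\gamma$. So, given $\cF_s$, the total drift of $\Xi$ is always at most $\lambda T^2\E[S_3\mid\cF_s]/D^2$.

Since $\Xi(\zeta)=0$, the bound \eqref{eq:moments} yields
\[
\E[\Xi(s_1);\,\zeta\le s_1]\le C\int_0^{s_1}\frac{ds}{D(s)^2}\le\frac CR .
\]
Finally, $\Xi(s_1)=1$ on the event in the statement, and $\P(\zeta>s_1)\to0$ by Lemma \ref{lem:arrival}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:soc} and Corollary \ref{cor:window}}

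\begin{proof}[Proof of Theorem \ref{thm:soc}]
Take $T=t+2$.

(i) For each $K$, the laws of $X(G(a))$ with $a\in[0,T]^n$, $n\ge1$ and $U(a)\le K$ form a tight family. Indeed, along any sequence with $n\to\infty$ we may assume either that $U$ is bounded or that $U\to-\infty$. In the first case Lemma \ref{lem:window} gives a convergent subsequence. In the second, $X\to0$ by \eqref{eq:sub1}. Lemmas \ref{lem:cond} and \ref{lem:upper} now show that $\bm_0^{(n)}$ is tight. The Markov property and Theorem \ref{thm:fire} give (i).

(ii) Write $\varphi=\varphi(t)$ and $\Pi=\Pi_{\lambda,\varphi}$. By Theorem \ref{thm:fire} and the invariance of $\Pi$, it suffices to show that $\bm_0^{(n)}$ converges in law to $\Pi$.

Fix $L>0$ and let $t_n'=t_n-Ln^{-1/3}$, which also satisfies \eqref{eq:range}. By \eqref{eq:moments}, the mean number of vertices burning between the times $t$ and $t_n'$ is $O(n|t_n'-t|)=o(n)$. By Lemma \ref{lem:hydro}, there are therefore $\eta_n\to0$ such that, with high probability, the empirical age measure at time $t_n'$ is within L\'evy distance $\eta_n$ of $\pi_t$. Let $\mathcal A_n$ be the set of age vectors in $[0,T]^n$ with this property and with $|U|\le K$. For $K\ge2K_0$, Lemmas \ref{lem:upper} and \ref{lem:lower} give
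\[
\limsup_{n\to\infty}\P\big(a(n^{1/3}t_n')\notin\mathcal A_n\big)\le C/K,
\]
where $C$ does not depend on $L$.

Take any sequence $a^{(n)}\in\mathcal A_n$. By Lemma \ref{lem:window} and the uniqueness in Lemma \ref{lem:hydro}, the laws of $X(G(a^{(n)}))$ are relatively compact, and each limit is the law of some $\varphi^{1/3}\cM(u)$ with $|u|\le C(K+1)$. Condition on the ages at time $t_n'$, and apply Theorem \ref{thm:fire} over the following $L$ units of rescaled time. For continuous $f$ with $|f|\le1$ we obtain
\[
\limsup_{n\to\infty}\big|\E f(\bm_0^{(n)})-\Pi f\big|\le\sup_{|u|\le C(K+1)}\big|\E\,P_Lf(\varphi^{1/3}\cM(u))-\Pi f\big|+\frac CK .
\]
Let $L\to\infty$, using Proposition \ref{prop:erg}, and then let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:window}]
In frozen percolation $\rho(a(n^{1/3}t))=\rho_n(t)$, so the process in question is $U(n^{1/3}t_n+\cdot)$. Condition on the number $n'$ of vertices alive at time $t_n'=t_n-Ln^{-1/3}$. As above, $|U(n^{1/3}t_n')|\le K$ except with limiting probability at most $C/K$. On this event $n'/n\to1/t$.

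Multiply time by $n'/n$. By Lemma \ref{lem:cond}, the evolution after $t_n'$ is then the one in Lemma \ref{lem:sellke}, on $n'$ vertices, with lightning parameter $\lambda t^{2/3}+o(1)$ and $u=t^{-1/3}U(n^{1/3}t_n')+o(1)$. Along sequences for which $u$ converges, that lemma shows that $U(n^{1/3}t_n+s)$, $s>-L$, converges in finite-dimensional distributions to $t^{1/3}W_{t^{-4/3}(L+s)}$.

Let $L\to\infty$, using Lemma \ref{lem:W} with $\lambda t^{2/3}$ in place of $\lambda$, and then let $K\to\infty$. The limit is the stationary process $t^{1/3}W^*_{t^{-4/3}s}$, whose marginal is $\mathcal N(-\lambda t,\frac1{2\lambda})$.
\end{proof}

\end{document}
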